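\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\LR}[1]{\langle #1\rangle}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\supp}{supp}

\title[Sharp ill-posedness of the Klein-Gordon-Zakharov system]
{An $h$-principle and sharp ill-posedness for\\ the Klein-Gordon-Zakharov system in 2D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Klein-Gordon-Zakharov system in the plane is known to be locally well-posed for $s>-3/4$, while its scaling exponent is $s=-1$. We prove that $-3/4$ is the exact threshold, and that below it the Klein-Gordon equation places no constraint on limits of solutions. Every smooth compactly supported pair that solves only the acoustic equation is a strong limit, uniformly in time, of smooth solutions of the full system. Consequently smooth solutions connect any two open sets of the phase space in any given time, and smooth data that blow up before a prescribed time are dense. The problem is ill-posed at $s=-3/4$ as well.
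\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the Klein-Gordon-Zakharov system
\begin{equation}\label{KGZ}
\begin{cases}
(\Box+1)u=-nu,\qquad (t,x)\in[0,T]\times\R^2,\\
\Box_c n=\Delta(u^2),\\
(u,n)[0]\in\cH^s:=H^{s+1}(\R^2)\times H^s(\R^2)\times H^s(\R^2)\times H^{s-1}(\R^2).
\end{cases}
\end{equation}
Here $u$ and $n$ are real, $\Box_c=\p_t^2-c^2\Delta$, $\Box=\Box_1$, and $(u,n)[t]=(u,\p_tu,n,\p_tn)(t)$. The system couples Langmuir oscillations in a plasma to the slower ion sound waves, and we fix $0<c<1$ throughout.

Ozawa, Tsutaya and Tsutsumi \cite{OTT} used the difference between the two speeds to solve the three dimensional problem in the energy space, which corresponds to $s=0$. In dimension $d$ the scaling exponent is $d/2-2$. Pecher \cite{Pe} proved local well-posedness above this exponent for $d=3$, and Kato and Kinoshita \cite{KK} reached it for $d\ge5$. For $d=2$, Kinoshita \cite{Ki} improved Tsugawa's range $s\ge-1/2$ to $s>-3/4$, and showed that the solution map is not $C^2$ for $s<-3/4$. The latter result rules out Picard iteration. It leaves open whether a continuous flow exists, or whether the norm of the data controls the lifespan, for $-1\le s\le-3/4$. Our purpose is to describe what happens in this range.

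Let $\cD=C_c^\infty(\R^2;\R)^4$. A \emph{classical solution} is a smooth solution with compact support on each compact time interval. Every $\Phi\in\cD$ launches a unique maximal classical solution, whose forward lifespan we denote by $T^*(\Phi)$. The main theorem is an $h$-principle for classical solutions.

\begin{thm}\label{main}
Let $s<-3/4$ and $T>0$. Suppose that $v,m\in C_c^\infty([0,T]\times\R^2;\R)$ satisfy $\Box_cm=\Delta(v^2)$. Then for every $\e>0$ there is a classical solution $(u,n)$ of \eqref{KGZ} on $[0,T]$ such that
\[
\sup_{0\le t\le T}\|(u,n)[t]-(v,m)[t]\|_{\cH^s}<\e .
\]
\end{thm}

The function $v$ is arbitrary, and it need not vanish at $t=0$ or $t=T$. This freedom has the following consequences for the flow.

\begin{thm}\label{flow}
Let $s<-3/4$, $\Phi_0,\Phi_1\in\cH^s$ and $T,\e>0$.

\textup{(i)} There is a classical solution on $[0,T]$ with $\|(u,n)[0]-\Phi_0\|_{\cH^s}+\|(u,n)[T]-\Phi_1\|_{\cH^s}<\e$.

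\textup{(ii)} There is $\Phi\in\cD$ with $\|\Phi-\Phi_0\|_{\cH^s}<\e$ and $T^*(\Phi)<\e$.
\end{thm}

A separate argument covers the endpoint.

\begin{thm}\label{endpoint}
For all $T,\e>0$ there is $\Phi\in\cD$ with $\|\Phi\|_{\cH^{-3/4}}<\e$ such that either $T^*(\Phi)\le T$, or the solution satisfies $\|u(T)\|_{H^{1/4}}>1/\e$.
\end{thm}

\begin{rem}
(1) Consider the following basic consequence of local well-posedness with persistence of regularity: for some $T>0$, the data in $\cD$ that are small in $\cH^s$ have classical solutions on $[0,T]$, uniformly bounded in $\cH^s$. By \cite{Ki} and the theorems above, this holds \emph{if and only if} $s>-3/4$.

(2) Theorem \ref{main} is false for $s>-3/4$, by \cite{Ki}. For $s\ge-1$ its hypothesis $\Box_cm=\Delta(v^2)$ is necessary, since convergence in $\cH^s$ implies convergence of $u$ in $L^2$. At $s=-3/4$ we do not decide whether Theorem \ref{main} holds, nor which alternative in Theorem \ref{endpoint} occurs.

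(3) Rough solutions are often defined as strong limits of smooth ones. With this definition uniqueness fails for $s<-3/4$, even for zero data and even among smooth functions. These limits are in general not distributional solutions.
\end{rem}

The mechanism is as follows. Take a Langmuir pulse of thickness $\la^{-1}$, width $\la^{-1/2}$ and height $\la^{1/2}$, moving with speed one. It stays coherent for a unit time, and its $H^{s+1}$ norm is of size $\la^{s+3/4}$. Being supersonic, it carries the density $n\approx u^2/(1-c^2)$. Hence $\int nu\,dx$ is of size one, and a pulse that is invisible in $\cH^s$ exerts a force of size one along a light ray. We place $M$ pulses of relative height $M^{-1/3}$ side by side, so that the force is spread over a null plane. Forces of this kind span a dense set. The difficulty is that the sum of the pulses is large in every $\cH^s$ in which \eqref{KGZ} is well-posed. We overcome it by showing that the two off-diagonal terms of the linearized system have sizes about $M^{1/6}$ and $M^{-1/3}$, so that their product is small.

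To state the key result, define
\[
\|f\|_{H^{\rho,b}_c}=\|\LR\xi^\rho\LR{|\tau|-c|\xi|}^b\widehat f\|_{L^2_{\tau,\xi}},\qquad H^{\rho,b}=H_1^{\rho,b},
\]
and let $H_c^{\rho,b}(I)$ be the space of restrictions to a compact time interval $I$. With the exponent $b>1/2$ fixed in Section 2, let $Z^\rho(I)$ consist of the pairs for which $(u,n)[t]$ is continuous in $\cH^\rho$ and
\[
\|(u,n)\|_{Z^\rho}=\|u\|_{H^{\rho+1,b}(I)}+\|n\|_{H_c^{\rho,b}(I)}+\sup_{t\in I}\|(u,n)[t]\|_{\cH^\rho}<\infty.
\]
A \emph{solution with force $G$} is a solution of
\begin{equation}\label{forced}
(\Box+1)u+nu=G,\qquad \Box_cn=\Delta(u^2).
\end{equation}
A \emph{profile} is a function
\begin{equation}\label{profile}
Q(t,X,Y)=\iint e^{i(kX+lY+tl^2/(2k))}q(k,l)\,dk\,dl,\qquad q\in C_c^\infty(\{k\ne0\}),\quad q(-k,-l)=\overline{q(k,l)}.
\end{equation}
It is real and solves $2Q_{tX}=Q_{YY}$. A \emph{sheet through $a\in\R$} is a measure
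\[
F=S_Q(t)f(x_2)\,\delta(x_1\pm t-a),\qquad S_Q(t)=\iint Q^3\,dX\,dY,\quad f\in C_c^\infty(\R;\R).
\]
Sheets belong to $L^2(I;H^\rho)$ for every $\rho<-1/2$.

\begin{thm}\label{key}
Let $s<-3/4$, $I=[-T,0]$ and $G\in L^2(I;H^{-5/8})$. Let $F$ be a sheet through a point of an open set $J\subset\R$, and let $(v,m)\in Z^{-5/8}(I)$ be a solution with force $G+F$. Then for every $\e>0$ there is a solution $(u,n)\in Z^{-5/8}(I)$ with force $G$ such that
\[
\sup_{t\in I}\|(u,n)[t]-(v,m)[t]\|_{\cH^s}<\e,\qquad (u,n)[0]-(v,m)[0]\in C_c^\infty(J\times\R)^4.
\]
\end{thm}

For the cubic wave equation the same construction leaves no constraint at all.

\begin{thm}\label{cubic}
Let $\alpha=\pm1$, $\sigma<1/4$ and $T>0$. The classical solutions of $\Box u+\alpha u^3=0$ on $[0,T]\times\R^2$ are dense in the real space $C([0,T];H^\sigma)\cap C^1([0,T];H^{\sigma-1})$.
\end{thm}

Several ingredients have a history. The shape of the pulses is the one behind the Lorentz exponent of Lindblad and Sogge \cite{LS}, who boosted ODE blow-up for focusing equations; see also Lindblad \cite{Li}. That argument is not available for \eqref{KGZ}, which is not Lorentz invariant and whose effective nonlinearity $u^3/(1-c^2)$ is defocusing. Christ, Colliander and Tao \cite{CCT} used the low frequency output of a concentrated plane wave to prove norm inflation, for the cubic equation when $0\le\sigma<1/6$. Forlano and Okamoto \cite{FO} treated all negative regularities. The profile equation is that of diffractive short pulses \cite{AR}. Replacing a force by high frequency interactions is the idea of Christ's construction \cite{Ch} and of convex integration, where concentrated building blocks were used by Buckmaster and Vicol \cite{BV}; see \cite{QZ} for wave equations. Those works construct weak solutions. For smooth solutions, a related effect is backreaction in general relativity \cite{HL}.

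Section 2 collects the estimates we need. Theorem \ref{key} is proved in Section 3, and Theorems \ref{main} and \ref{flow} are deduced in Section 4. Section 5 treats the endpoint and Section 6 the cubic equation.

\section{Preliminaries}
We write $A\lesssim B$ for $A\le CB$, and $\widehat f=\int e^{-i(t\tau+x\cdot\xi)}f\,dt\,dx$. The parts of $f$ with spatial frequency $|\xi|\le L$ and $|\xi|>L$ are $f_{\le L}$ and $f_{>L}$. Estimates on $\R^3$ pass to restriction spaces by taking extensions.

The functions $(u,\nabla u,n)$ solve a semilinear system of wave equations with speeds at most one, whose nonlinearity is a polynomial in the unknowns and their first derivatives. Thus classical solutions have finite speed of propagation, are unique in domains of dependence, and can be continued as long as $(u,n)$ is bounded in $C^2_{t,x}$.

Given $s<-3/4$, we fix
\[
\theta=\min(10^{-3},-3/4-s),\qquad \kappa=\theta/1000,\qquad r=-3/4+\kappa .
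\]

\begin{prop}[{\cite[Theorem 1.2]{Ki}}]\label{bilinear}
There are $b>1/2$ and $\beta>0$ with $b+\beta<1$ such that
\begin{align}
\|nu\|_{H^{r,-\beta}}&\lesssim\|n\|_{H_c^{r,b}}\|u\|_{H^{r+1,b}},\label{B1}\\
\|uv\|_{H_c^{r+1,-\beta}}&\lesssim\|u\|_{H^{r+1,b}}\|v\|_{H^{r+1,b}}.\label{B2}
\end{align}
\end{prop}

In \cite{Ki} the estimates are stated with the weights $\LR{\tau\pm c|\xi|}$ and $\LR{\tau\pm|\xi|}$, for all choices of signs. Splitting according to the sign of $\tau$ gives the form above. We fix such $b$ and $\beta$. They are automatically close to $1/2$. Indeed, let $\widehat n$ and $\widehat u$ be the indicator functions of unit cubes centered at $(c\la,\la,0)$ and $(\la,-\la,0)$. Then \eqref{B1} gives $\la^{-\beta}\lesssim\la^{2r+1}$ as $\la\to\infty$, so
\begin{equation}\label{bbeta}
1/2-2\kappa\le\beta<1/2<b<1/2+2\kappa .
\end{equation}

\begin{lem}\label{pert}
Let $I\ni0$ be a compact interval, and let $(v,m)\in Z^r(I)$ be a solution with force $G\in L^2(I;H^r)$.

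\textup{(i)} The linear problem
\begin{equation}\label{lin}
(\Box+1)\phi+m\phi+v\nu=g_1,\qquad \Box_c\nu-2\Delta(v\phi)=g_2,\qquad (\phi,\nu)[0]=\Psi
\end{equation}
has a unique solution in $Z^r(I)$. With a constant depending on $I$, $v$ and $m$,
\[
\|(\phi,\nu)\|_{Z^r}\lesssim\|\Psi\|_{\cH^r}+\|g_1\|_{H^{r,-\beta}(I)}+\|g_2\|_{H_c^{r-1,-\beta}(I)}.
\]

\textup{(ii)} If $G_k\to G$ in $L^2(I;H^r)$, then for large $k$ the solution with force $G_k$ and data $(v,m)[0]$ exists in $Z^r(I)$, and it converges to $(v,m)$ there.

\textup{(iii)} If $\rho\ge r$, $G\in L^2(I;H^\rho)$ and $(v,m)[0]\in\cH^\rho$, then $(v,m)\in Z^\rho(I)$. In particular, $(v,m)$ is classical if $G=0$ and $(v,m)[0]\in\cD$.
\end{lem}

\begin{proof}
For an interval $I'\ni t_0$ of length at most one, the linear estimates of \cite{GTV}, applied to the two half waves, give
\[
\|w\|_{H_c^{\rho,b}(I')}+\sup_{I'}\|(w,w_t)\|_{H^\rho\times H^{\rho-1}}
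\lesssim\|(w,w_t)(t_0)\|_{H^\rho\times H^{\rho-1}}+|I'|^{1-b-\beta}\|(\Box_c+1)w\|_{H_c^{\rho-1,-\beta}(I')},
\]
and likewise with speed one. Add the unknown to both sides of the acoustic equation and use Proposition \ref{bilinear}. There is $T_0>0$, depending only on $\|(v,m)\|_{Z^r}$ and $\|G\|_{L^2H^r}$, such that on intervals of length $T_0$ both \eqref{lin} and \eqref{forced} are solved by contraction. The solutions are unique in $Z^r$ and depend in a Lipschitz way on the data and the force.

Since $\LR{\xi'+\xi''}\lesssim\LR{\xi'}+\LR{\xi''}$, estimates \eqref{B1} and \eqref{B2} also hold at regularity $\rho$, with one factor measured at regularity $\rho$ and the other at regularity $r$, summed over the two choices. Under the assumptions of (iii) the Picard iterates therefore stay bounded in $Z^\rho$, once $T_0$ is reduced by a factor depending only on $\rho$. All three assertions follow by covering $I$ with finitely many overlapping intervals and using a partition of unity in time.
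\end{proof}

The next two lemmas use $c<1$. Put
\[
\zeta=t-x_1,\qquad \omega=\tau+\xi_1 .
\]
The coordinates $(t,\zeta,x_2)$ are dual to $(\omega,-\xi_1,\xi_2)$. In $L^p_\zeta L^q$ the inner norm is taken in $(t,x_2)$. For fixed $(\omega,\xi_2)$, the derivative of $\tau\pm c|\xi|=\omega-\xi_1\pm c|\xi|$ in $\xi_1$ is at most $-(1-c)$. Hence, uniformly in $(\omega,\xi_2)$ and $\la\ge1$,
\begin{equation}\label{trans}
\int_\R\LR{|\tau|-c|\xi|}^{-a}d\xi_1\lesssim1\quad(a>1),\qquad
\int_{|\xi_1|\lesssim\la}\LR{|\tau|-c|\xi|}^{-2\beta}d\xi_1\lesssim\la^{4\kappa}.
\end{equation}

\begin{lem}\label{null}
If $1/p=1-3\kappa$, then $\|g\|_{H_c^{0,-\beta}}\lesssim\|g\|_{L^p_\zeta L^2}$.
\end{lem}

\begin{proof}
We have $1/2-1/p'<\beta$. H\"older's inequality and \eqref{trans} bound the left side by $\|\widehat g\|_{L^2_{\omega,\xi_2}L^{p'}_{\xi_1}}$. Now apply the Hausdorff-Young inequality in $\zeta$, Minkowski's inequality, and Plancherel's theorem in $(t,x_2)$.
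\end{proof}

\begin{lem}\label{modulation}
If $L\ge1$ and $L'\ge4L/(1-c)$, then
\[
\|(v_{\le L}\phi)_{>L'}\|_{H_c^{r+1,-\beta}}\lesssim L\,(L')^{-1/4}\|v\|_{H^{0,b}}\|\phi\|_{H^{r+1,b}}.
\]
\end{lem}

\begin{proof}
We may assume that the Fourier transforms are nonnegative. Let $(\tau',\xi')$ and $(\tau'',\xi'')$ be the frequencies of $v_{\le L}$ and $\phi$, and let $(\tau,\xi)$ be their sum, with $|\xi|>L'$. Then $\LR\xi\sim\LR{\xi''}$. From $|\tau''|\le|\tau|+|\tau'|$ we get
\[
\big||\tau|-c|\xi|\big|+\big||\tau'|-|\xi'|\big|+\big||\tau''|-|\xi''|\big|\ge(1-c)|\xi|-2L\gtrsim L'.
\]
After duality we gain $(L')^{-1/4}$ by lowering each of the three modulation exponents $b,b,\beta$ by $1/4$. They remain larger than $1/5$, and $H_c^{0,1/5}\subset L^3_tL^2_x$ for either speed. H\"older's inequality and Bernstein's inequality for $v_{\le L}$ finish the proof.
\end{proof}

\section{Proof of Theorem \ref{key}}
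After a translation and a reflection in $x_1$, we may assume that $F=S_Q(t)f(x_2)\delta(\zeta)$ and $0\in J$. Let $\la$ be large, and put
\[
M=\la^\theta,\qquad L=M^{10},\qquad L'=M^{50},\qquad \alpha=(1-c^2)^{-1}.
\]
Then $\la\ge M^{1000}$ and $\la^{10\kappa}=M^{1/100}$. Constants may depend on everything except $\la$, and $A\lessapprox B$ means $A\lesssim M^{1/100}B$.

Take $\chi\in C_c^\infty(\R)$ equal to one near $I$, and let $B=\chi(t)Q$. Define real numbers $a_j$, $j\in\mathbb Z$, by $\alpha a_j^3=-f(j/M)$. They are bounded, and $O(M)$ of them are nonzero. Set
\[
P_j=\la^{1/2}M^{-1/3}a_j\,B\big(t,\la\zeta,\la^{1/2}(x_2-j/M)\big),\qquad P=\sum_jP_j,\qquad N=\alpha\sum_jP_j^2 .
\]
The function $B$ is Schwartz, and the centers of the pulses are $\la^{1/2}/M\ge\la^{1/3}$ apart in its last variable. Hence products that involve two different pulses are \emph{negligible}, by which we mean $O(\la^{-k})$ in every Sobolev norm, for every $k$. Also $|P|\lesssim\la^{1/2}M^{-1/3}\LR{\la\zeta}^{-2}$, so
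\begin{equation}\label{PLq}
\|P\|_{L^q_\zeta L^\infty}\lesssim\la^{1/2-1/q}M^{-1/3},\qquad 1\le q\le\infty .
\end{equation}
For $k=1,2,3$, the Fourier transform of $\sum_jP_j^k$ is
\begin{equation}\label{FT}
\la^{(k-3)/2}M^{-k/3}\,\widehat{B^k}\Big(\omega,-\frac{\xi_1}\la,\frac{\xi_2}{\la^{1/2}}\Big)\Theta_k(\xi_2),\qquad
\Theta_k(\xi_2)=\sum_ja_j^ke^{-ij\xi_2/M}.
\end{equation}
It decays rapidly in $\omega$ and is supported in $|\xi_1|\lesssim\la$, $|\xi_2|\lesssim\la^{1/2}$. When $k=1$ we also have $|\xi_1|\sim\la$ on the support. Parseval's identity on each period of $\Theta_k$ gives
\begin{equation}\label{Theta}
\int_{|\xi_2|\lesssim\la^{1/2}}|\Theta_k|^2\,d\xi_2\lesssim\la^{1/2}M .
\end{equation}

\begin{lem}\label{size}
We have $\|P\|_{H^{r+1,b}}\lessapprox M^{1/6}$ and $\|N\|_{H_c^{r,b}}\lessapprox M^{-1/6}$. For $t\in I$,
\[
\|P(t)\|_{L^2}+\|\Box P(t)\|_{L^2}+\|N(t)\|_{H^r}\lesssim M^{-200},\qquad \|(P,N)[t]\|_{\cH^s}\lesssim M^{-5/6}.
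\]
\end{lem}

\begin{proof}
On the support of $\widehat P$ we have $|\xi|-|\xi_1|\lesssim1$, hence $\LR{|\tau|-|\xi|}\lesssim\LR\omega$. By \eqref{FT} and \eqref{Theta},
\[
\|P\|_{H^{r+1,b}}^2\lesssim\la^{-2}M^{-2/3}\cdot\la^{2r+3}\cdot\la^{1/2}M=\la^{2\kappa}M^{1/3}.
\]
For $N$ we use $\LR{|\tau|-c|\xi|}\lesssim\LR\omega\LR\xi$ and $\LR\xi^{2r+2b}\le\LR{\xi_1}^{2r+2b}$, where $-1<2r+2b<0$. With \eqref{bbeta} this gives
\[
\|N\|_{H_c^{r,b}}^2\lesssim\la^{-1}M^{-4/3}\cdot\la^{1+2r+2b}\cdot\la^{1/2}M\le\la^{6\kappa}M^{-1/3}.
\]
At a fixed time, the derivative $\p_t=(\p_t+\p_1)-\p_1$ costs a factor $\LR\xi$, because $\p_t+\p_1$ acts only on the first variable of $B$. Since $2r<-1$, the same computation yields, for every real $\sigma$,
\[
\|(P,P_t)(t)\|_{H^\sigma\times H^{\sigma-1}}\lesssim\la^{\sigma-1/4}M^{1/6},\qquad \|(N,N_t)(t)\|_{H^r\times H^{r-1}}\lesssim\la^{-1/4}.
\]
We apply this with $\sigma=0$ and $\sigma=s+1$, noting that $\la^{s+3/4}\le M^{-1}$. Finally, $\Box=\p_t^2+\la(2\p_t\p_X-\p_Y^2)$ in the variables of the profile. On $I$, therefore, $\Box P$ is obtained from $P$ by replacing $Q$ with the profile $Q_{tt}$.
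\end{proof}

The next lemma says that $(P,N)$ nearly solves the acoustic equation and that $NP$ cancels the sheet.

\begin{lem}\label{residual}
We have
\[
\|\Box_cN-\Delta(P^2)\|_{H_c^{r-1,-\beta}}\lesssim M^{-1},\qquad \|NP+F\|_{H^{r,-\beta}(I)}\lessapprox M^{-1/2}.
\]
\end{lem}

\begin{proof}
Since $\Box_c-(1-c^2)\Delta=\Box$, the first expression equals $\Box N$ up to a negligible term. On the support of $\widehat N$,
\[
\LR\xi^{r-1}\big|\tau^2-|\xi|^2\big|\lesssim\LR\omega^2\LR\xi^{r-1}(\LR{\xi_1}+\xi_2^2)\lesssim\LR\omega^2\LR{\xi_2}^{r+1}\lesssim\LR\omega^2\la^{(r+1)/2}.
\]
Integrating first in $\xi_1$ by \eqref{trans}, we obtain
\[
\|\Box N\|^2_{H_c^{r-1,-\beta}}\lesssim\la^{-1}M^{-4/3}\cdot\la^{r+1}\cdot\la^{4\kappa}\cdot\la^{1/2}M\le\la^{-1/4+5\kappa}\le M^{-2}.
\]

For the second estimate it suffices to bound $\alpha\sum_jP_j^3+\chi^3F$ on $\R^3$. By \eqref{FT} and Poisson summation, its Fourier transform is
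\[
\Big[\widehat{B^3}(\omega,0,0)-\widehat{B^3}\Big(\omega,-\frac{\xi_1}\la,\frac{\xi_2}{\la^{1/2}}\Big)\Big]\widehat f(\xi_2)
-\widehat{B^3}\Big(\omega,-\frac{\xi_1}\la,\frac{\xi_2}{\la^{1/2}}\Big)\sum_{k\ne0}\widehat f(\xi_2+2\pi kM).
\]
The bracket is $O(\LR\omega^{-2}\LR\xi^{1/8}\la^{-1/16})$. As $r+1/8<-1/2$, the first term contributes $O(\la^{-1/16})$ to the norm.

In the second term $|\xi|\lesssim\la$, and
\[
1+\xi_2^2/\LR\xi\lesssim\LR{|\xi|-|\xi_1|}\lesssim\LR\omega\LR{|\tau|-|\xi|}.
\]
Using \eqref{bbeta}, we find
\[
\LR\xi^{2r}\LR{|\tau|-|\xi|}^{-2\beta}\lesssim\la^{6\kappa}\LR\omega\,|\xi_1|^{-1/2}\big(|\xi_1|+\LR{\xi_2}^2\big)^{-1}.
\]
The integral of the right side in $\xi_1$ is $O(\la^{6\kappa}\LR\omega\LR{\xi_2}^{-1})$. The sum over $k$ is bounded. Thus the squared norm of the second term is at most a constant times
\[
\la^{6\kappa}\sum_{k\ne0}\int_{|\xi_2|\lesssim\la^{1/2}}\frac{|\widehat f(\xi_2+2\pi kM)|}{\LR{\xi_2}}\,d\xi_2
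\lesssim\la^{6\kappa}\Big(\sum_{1\le k\le\la}\frac1{kM}+\la^{-1}\Big)\lesssim\la^{7\kappa}M^{-1}.\qedhere
\]
\end{proof}

Estimate \eqref{B2} bounds multiplication by $P$ only by about $M^{1/6}$. Sound waves cross the thin layer containing the pulses quickly, and this gives a much better bound.

\begin{lem}\label{mult}
We have
\[
\|P\phi\|_{H_c^{r+1,-\beta}}\lessapprox M^{-1/3}\|\phi\|_{L^2_tH^{r+1}},\qquad
\|P\phi_{\le L}\|_{H_c^{r+1,-\beta}}\lesssim M^{-1}\|\phi\|_{L^2_{t,x}}.
\]
\end{lem}

\begin{proof}
Lemma \ref{null}, H\"older's inequality and \eqref{PLq} show that, for $0\le\sigma\le1/2$,
\begin{equation}\label{mult0}
\|P\phi\|_{H_c^{0,-\beta}}\lesssim\la^{3\kappa-\sigma}M^{-1/3}\|\phi\|_{L^q_\zeta L^2},\qquad 1/q=1/2-\sigma.
\end{equation}
Let $C$ be a large constant. If $\phi$ has dyadic frequency $\mu\ge C\la$, then $P\phi$ has frequency $\sim\mu$. We use \eqref{mult0} with $\sigma=0$ and sum over $\mu$ by orthogonality.

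The product $P\phi_{\le C\la}$ has frequency $O(\la)$, so $r+1$ derivatives cost $\la^{r+1}$. We use \eqref{mult0} with $\sigma=r+1$. Minkowski's inequality and Sobolev embedding in $\zeta$ give $\|\phi\|_{L^q_\zeta L^2}\lesssim\|\phi\|_{L^2_tH^{r+1}}$, and the first estimate follows.

For the second, take $\sigma=1/2$ and use Bernstein's inequality in $\zeta$. The resulting constant is at most $\la^{-1/4+4\kappa}L^{1/2}\le M^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
All norms are taken on $I$. Choose $\chi_1\in C_c^\infty(J\times\R)$ equal to one near $\{0\}\times\supp f$. Then $\Psi=(\chi_1-1)(P,N)[0]$ is negligible. We look for
\[
u=v+P+\phi,\qquad n=m+N+\nu,\qquad (\phi,\nu)[0]=\Psi .
\]
The pair $(u,n)$ is a solution with force $G$ exactly when $(\phi,\nu)$ solves \eqref{lin} with
\begin{equation}\label{g12}
g_1=-R_1-N\phi-P\nu-\nu\phi,\qquad g_2=R_2+\Delta(2P\phi+\phi^2),
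\end{equation}
where
\[
R_1=(\Box+1)P+(NP+F)+mP+Nv,\qquad R_2=\Delta(P^2)-\Box_cN+2\Delta(vP).
\]

\emph{Step 1: the source terms.} Since $(v,m)\in Z^{-5/8}$ and $-5/8-r\ge1/10$,
\begin{equation}\label{vm}
\|v_{>L}\|_{H^{r+1,b}}+\|m_{>L}\|_{H_c^{r,b}}\lesssim M^{-1},\qquad
\|v_{\le L}\|_{L^\infty_tW^{1,\infty}_x}+\|m_{\le L}\|_{L^\infty_{t,x}}\lesssim M^{20}.
\end{equation}
By \eqref{B1} and Lemma \ref{size}, the terms $m_{>L}P$ and $Nv_{>L}$ are $\lessapprox M^{-5/6}$ in $H^{r,-\beta}$. The terms $(\Box+1)P$, $m_{\le L}P$ and $Nv_{\le L}$ are $O(M^{-180})$ in $L^2_tH^r$, because functions in $W^{1,\infty}$ are multipliers of $H^r$. For $vP$ we apply the two estimates of Lemma \ref{mult} to $v_{>L}$ and $v_{\le L}$, respectively. Together with Lemma \ref{residual}, this proves
\begin{equation}\label{R12}
\|R_1\|_{H^{r,-\beta}}\lessapprox M^{-1/2},\qquad \|R_2\|_{H_c^{r-1,-\beta}}\lesssim M^{-1}.
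\end{equation}

\emph{Step 2: a weighted linear estimate.} Give $Z^r$ the norm
\[
\|(\phi,\nu)\|_*=\|(\phi,\nu)\|_{Z^r}+M^{1/4}\|\nu_{>L'}\|_{H_c^{r,b}}.
\]
We claim that solutions of \eqref{lin} satisfy, uniformly in $\la$,
\begin{equation}\label{star}
\|(\phi,\nu)\|_*\lesssim M^{1/4}\|\Psi\|_{\cH^r}+\|g_1\|_{H^{r,-\beta}}+M^{1/4}\|g_2\|_{H_c^{r-1,-\beta}}.
\end{equation}
Lemma \ref{pert} (i) bounds the $Z^r$ norm. Next apply \eqref{B2} and \eqref{vm} to $v_{>L}$, and Lemma \ref{modulation} to $v_{\le L}$. This gives
\[
\|(v\phi)_{>L'}\|_{H_c^{r+1,-\beta}}\lesssim M^{-1}\|\phi\|_{H^{r+1,b}}.
\]
Projecting the second equation of \eqref{lin} to $|\xi|>L'$ and using the linear estimate for $\Box_c$, we get
\[
\|\nu_{>L'}\|_{H_c^{r,b}}\lesssim\|\Psi\|_{\cH^r}+M^{-1}\|\phi\|_{H^{r+1,b}}+\|g_2\|_{H_c^{r-1,-\beta}}.
\]
This proves \eqref{star}.

\emph{Step 3: the contraction.} Let $z=(\phi,\nu)$. By \eqref{B1} and Lemma \ref{size},
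\[
\|N\phi\|_{H^{r,-\beta}}\lessapprox M^{-1/6}\|z\|_*,\qquad \|P\nu_{>L'}\|_{H^{r,-\beta}}\lessapprox M^{1/6-1/4}\|z\|_* .
\]
By Bernstein's inequality, Lemma \ref{size} and Lemma \ref{mult},
\[
\|P\nu_{\le L'}\|_{L^2_{t,x}}\lesssim M^{-200}(L')^2\|z\|_*=M^{-100}\|z\|_*,\qquad
M^{1/4}\|\Delta(P\phi)\|_{H_c^{r-1,-\beta}}\lessapprox M^{1/4-1/3}\|z\|_* .
\]
The quadratic terms in \eqref{g12} are covered by Proposition \ref{bilinear}. Let $\mathcal Tz$ be the solution of \eqref{lin} with right side \eqref{g12}. From \eqref{R12} and \eqref{star},
\begin{align*}
\|\mathcal Tz\|_*&\lessapprox M^{-1/2}+M^{-1/12}\|z\|_*+M^{1/4}\|z\|_*^2,\\
\|\mathcal Tz-\mathcal Tz'\|_*&\lessapprox\big(M^{-1/12}+M^{1/4}\|z\|_*+M^{1/4}\|z'\|_*\big)\|z-z'\|_* .
\end{align*}
For large $\la$, the map $\mathcal T$ is therefore a contraction on the real-valued pairs with $\|z\|_*\le M^{-1/3}$.

Its fixed point gives a solution $(u,n)\in Z^r$ with force $G$. By Lemma \ref{size}, its distance from $(v,m)$ in $C(I;\cH^s)$ is $O(M^{-1/3})$. Moreover $(u,n)[0]-(v,m)[0]=\chi_1(P,N)[0]$. Lemma \ref{pert} (iii) shows that $(u,n)\in Z^{-5/8}$.
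\end{proof}

\section{Proof of Theorems \ref{main} and \ref{flow}}
We first show that sheets generate all forces. Let $I=[-T,0]$, and for an open set $J\subset\R$ put
\[
\mathcal O_J=\{(t,x)\in I\times\R^2:\ x_1-t\in J\ \text{ or }\ x_1+t\in J\}.
\]

\begin{lem}\label{span}
Every real $F_0\in C_c^\infty(I\times\R^2)$ supported in $\mathcal O_J$ is a limit in $L^2(I;H^{-5/8})$ of finite sums of sheets through points of $J$.
\end{lem}

\begin{proof}
We begin by checking that the functions $S_Q$ span a dense subspace of $L^2(I)$. Let $h$ be real and orthogonal to all of them, and set $\tilde h(\Omega)=\int_Ih(t)e^{it\Omega}dt$. The symmetric trilinear form
\[
\int_{\sum(k_j,l_j)=0}\tilde h\Big(\sum_{j=1}^3\frac{l_j^2}{2k_j}\Big)\prod_{j=1}^3q_j(k_j,l_j)
\]
vanishes when $q_1=q_2=q_3$ is as in \eqref{profile}. By polarization and complex linearity, it vanishes for all $q_j\in C_c^\infty(\{k\ne0\})$. Let the $q_j$ concentrate at $(1,l)$, $(1,-l)$ and $(-2,0)$. Then $\tilde h(l^2)=0$ for all $l$. Since $\tilde h$ is entire, $h=0$.

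Now let $\psi\in L^2(I;H^{5/8})$ annihilate all sheets through points of $J$. As $5/8>1/2$, the traces $\psi(t,a\pm t,x_2)$ are continuous in $a$ with values in $L^2(I\times\R)$. For $a\in J$ they are orthogonal to every $S_Q(t)f(x_2)$, so they vanish. Thus $\psi=0$ on $\mathcal O_J$, and $\psi$ annihilates $F_0$. The Hahn-Banach theorem concludes the proof.
\end{proof}

After a time translation, Theorem \ref{main} is the case $J=\R$ of the next statement.

\begin{prop}\label{local}
Let $s<-3/4$, and let $v,m\in C_c^\infty(I\times\R^2;\R)$ satisfy $\Box_cm=\Delta(v^2)$. Suppose that $F_0=(\Box+1)v+mv$ is supported in $\mathcal O_J$. Then there are classical solutions $(u,n)$ on $I$, arbitrarily close to $(v,m)$ in $C(I;\cH^s)$, for which $(u,n)[0]-(v,m)[0]$ is supported in $J\times\R$.
\end{prop}

\begin{proof}
By Lemma \ref{span} and Lemma \ref{pert} (ii), there are sheets $F_1,\dots,F_k$ through points of $J$ such that the solution $z_0$ with force $F_1+\dots+F_k$ and data $(v,m)[0]$ exists on $I$ and is within $\e/2$ of $(v,m)$ in $C(I;\cH^s)$. By Lemma \ref{pert} (iii), $z_0\in Z^{-5/8}(I)$.

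Apply Theorem \ref{key} successively for $j=1,\dots,k$. We obtain solutions $z_j\in Z^{-5/8}(I)$ with force $\sum_{i>j}F_i$ such that $z_j$ is within $\e/(2k)$ of $z_{j-1}$ and $z_j[0]-z_{j-1}[0]\in C_c^\infty(J\times\R)^4$. The last solution $z_k$ has zero force and data in $\cD$, so it is classical.
\end{proof}

Two more facts are needed for Theorem \ref{flow}. The first says that the acoustic equation does not restrict the end states.

\begin{lem}\label{steer}
Let $s<0$, $T,\e>0$ and $\Phi_0\in\cH^s$. Let $(u,n)$ be a classical solution defined near $t=T$. Then there are $v,m\in C_c^\infty([0,T]\times\R^2;\R)$ with $\Box_cm=\Delta(v^2)$ that agree with $(u,n)$ near $t=T$ and satisfy $\|(v,m)[0]-\Phi_0\|_{\cH^s}<\e$.
\end{lem}

\begin{proof}
We may assume $\Phi_0\in\cD$. Choose a smooth compactly supported $v_0$ that has the initial data prescribed by $\Phi_0$, equals $u$ near $t=T$, and vanishes on $\Sigma=(T/3,2T/3)\times\R^2$. We take $v=v_0+v_1$ with $v_1\in C_c^\infty(\Sigma)$, and solve for $m$ backward from the data of $n$ at time $T$. Then $(m,m_t)(0)$ is a fixed vector plus $\Lambda(v_1^2)$. Here $\Lambda g$ denotes the data at time $0$ of the solution of $\Box_cw=\Delta g$ with zero data at time $T$. It suffices to show that the vectors $\Lambda(v_1^2)$ are dense in $H^s\times H^{s-1}$.

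Every nonnegative $g\in C_c^\infty(\Sigma)$ is the limit in $C_c^\infty$ of the squares $(\chi\sqrt{g+a})^2$ as $a\downarrow0$, where $\chi\in C_c^\infty(\Sigma)$ equals one on $\supp g$. So we need only prove that the convex cone $\{\Lambda g:g\ge0\}$ is dense.

If it is not, some nonzero functional is nonnegative on it. Write this functional as $(w_0,w_1)\mapsto\int(w_0\psi_t(0)-w_1\psi(0))\,dx$, where $\Box_c\psi=0$ and $\psi\in C(\R;H^{1-s})$. Its value at $\Lambda g$ is $\iint\psi\Delta g\,dx\,dt$. Hence $\psi(t)$ is subharmonic for $T/3<t<2T/3$. Since $1-s>1$, it is bounded and tends to zero at infinity. A bounded subharmonic function on $\R^2$ is constant, so $\psi=0$ on $\Sigma$. Then $\psi\equiv0$, a contradiction.
\end{proof}

The second is an instance of Levine's concavity argument \cite{Le}. Blow-up for \eqref{KGZ} by arguments of this kind is known; see for example \cite{GNW} in three dimensions.

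\begin{lem}\label{levine}
There are data in $\cD$ with arbitrarily small lifespan.
\end{lem}

\begin{proof}
Fix a nonzero real $\varphi\in C_c^\infty(\R^2)$ and take the data $(A\varphi,0,A\Delta(\varphi^2),0)$ with $A$ large. Define a vector field $w$ by $w_{tt}=\nabla(c^2n+u^2)$, $w(0)=A\nabla(\varphi^2)$ and $w_t(0)=0$. Then $n=\operatorname{div}w$. Put
\[
y=\int u^2+\tfrac12|w|^2,\qquad E_1=\int u_t^2+\tfrac12|w_t|^2,\qquad E_2=\int|\nabla u|^2+u^2+\tfrac{c^2}2n^2 .
\]
The energy $E=E_1+E_2+\int nu^2$ is conserved, and $E=-A^3\|\nabla(\varphi^2)\|_{L^2}^2+O(A^2)<0$. Direct computation gives $y''=5E_1+E_2-3E$, and $(y')^2\le4yE_1$ by the Cauchy-Schwarz inequality. Thus $h=y^{-1/4}$ satisfies $h''\le-\frac34|E|h^5$ and $h'(0)=0$. If the solution exists long enough, $h$ falls to $h(0)/2$ at a time $t_1\lesssim(y(0)/|E|)^{1/2}\sim A^{-1/2}$. By concavity it then reaches zero by time $2t_1$, which is impossible. Hence $T^*\lesssim A^{-1/2}$.
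\end{proof}

\begin{proof}[Proof of Theorem \ref{flow}]
For (i), approximate $\Phi_1$ by an element of $\cD$, and apply Lemma \ref{steer} and Theorem \ref{main}.

For (ii), Lemma \ref{levine} gives a classical solution $z$ that starts at time $\e/2$ and ceases to exist at a time $t_*=\e/2+d<\e$. Its supports are bounded, so there is $x_*$ such that its $C^2$ norm is unbounded in every neighborhood of $(t_*,x_*)$. After a translation, $x_*=0$. By Lemma \ref{steer}, we extend $z$ backward to a smooth pair $(v,m)$ on $[0,t_*)$ that solves the acoustic equation and satisfies $\|(v,m)[0]-\Phi_0\|_{\cH^s}<\e/2$. Its force is supported in $t\le\e/2$.

Let $T_1=t_*-d/4$ and $J=\{|a|>d/2\}$. For $t\le\e/2$, the two numbers $x_1\pm(t-T_1)$ differ by at least $3d/2$, so one of them lies in $J$. We may therefore apply Proposition \ref{local} on $[0,T_1]$. It gives a classical solution $(u,n)$ with $\|(u,n)[0]-\Phi_0\|_{\cH^s}<\e$ and $(u,n)[T_1]=z[T_1]$ on $\{|x|\le d/2\}$. If $(u,n)$ existed beyond $t_*$, it would agree with $z$ on $[T_1,t_*)\times\{|x|\le d/4\}$, where $z$ is unbounded in $C^2$. Its lifespan is therefore at most $t_*<\e$.
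\end{proof}

\section{The endpoint}
At $s=-3/4$ a pulse of norm $\eta$ exerts a force of size only $\eta^3$. However, the wave created by a force on a light ray fails logarithmically to lie in $H^{1/4}$. We first see this in the limit equation
\begin{equation}\label{limit}
2U_{tX}-U_{YY}+\alpha U^3=0,\qquad \alpha=(1-c^2)^{-1},
\end{equation}
on $\Omega_R=[0,T]\times(-\infty,R]\times\R$.

\begin{lem}\label{wake}
Given $T>0$, there is $g\in C_c^\infty((0,1)\times\R)$ with the following property. For small $\eta>0$ and $R=\exp(\eta^{-5})$, equation \eqref{limit} has a solution $U\in C_c^\infty(\Omega_R)$, vanishing for $X\le0$, such that $U(0)=\eta g$ and
\[
\int_1^R\!\!\int_\R X^{-1/2}U(T,X,Y)^2\,dY\,dX\gtrsim\eta .
\]
\end{lem}

\begin{proof}
The operator $2\p_t\p_X-\p_Y^2$ is the wave operator in null coordinates. Its forward fundamental solution is $K=(2\pi)^{-1}(2tX-Y^2)^{-1/2}$ on $\{t>0,\ 2tX>Y^2\}$. For $0<t\le T$ and $X>0$,
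\begin{equation}\label{kernel}
\int K\,dY=\frac12,\qquad K_1:=\int_0^tK\,dt'=\frac{(2tX-Y^2)_+^{1/2}}{2\pi X}\lesssim X^{-1/2},\qquad \p_XK_1=\frac{tK-K_1}X .
\end{equation}
Write $\mathcal KG=K*(1_{t>0}G)$.

Choose a real $g_0\in C_c^\infty((0,1)\times\R)$ such that $g=\p_Xg_0$ satisfies $\iint g^3\ne0$. The function $Q=g+\mathcal Kg_{YY}$ solves the linear equation with $Q(0)=g$. All functions below are supported in $\Gamma=([0,\infty)\times\supp g_0)+\supp K$, and $\mathcal K$ preserves this property. On $\Gamma\cap\{t\le T\}$ we have $X>0$ and $|Y|\lesssim\LR X^{1/2}$. By \eqref{kernel}, $\int|\p_XK_1|\,dY\le T/X$, and hence $|Q|\lesssim\LR X^{-1}$.

In particular $S(t)=\iint Q^3\,dX\,dY$ is continuous, and $S(0)\ne0$. Replacing $g(X,Y)$ with $g(X,aY)$ changes $S(t)$ into $a^{-1}S(a^2t)$. Taking $a$ small, we may assume that $\int_0^TS\,dt\ne0$.

Let $[G]_a=\sup_{\Omega_R}\LR X^a|G|$. By \eqref{kernel} and the support property,
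\[
|\mathcal KG(t,X,Y)|\lesssim\int_0^X(X-X')^{-1/2}\LR{X'}^{1/2}\sup_{t',Y'}|G(t',X',Y')|\,dX'.
\]
Therefore
\begin{equation}\label{Kbound}
[\mathcal KG]_{1/2}+\|G\|_{L^1(\Omega_R)}\lesssim\min\big([G]_2,\ (\log R)[G]_{3/2}\big).
\end{equation}
We solve $V=-\alpha\mathcal K\big((\eta Q+V)^3\big)$ in the ball $[V]_{1/2}\le C\eta^3$. Since $[Q]_1\lesssim1$, the right side of \eqref{Kbound} is $O(\eta^3)$, $O(\eta^5)$, $O(\eta^7)$ and $O(\eta^4)$ for the terms $\eta^3Q^3$, $\eta^2Q^2V$, $\eta QV^2$ and $V^3$, respectively. In the same way the Lipschitz constant is $O(\eta^2+\eta^6\log R)=O(\eta)$. For $C$ large and $\eta$ small we obtain a solution $U=\eta Q+V$ of \eqref{limit} with
\begin{equation}\label{U3}
\|U^3-\eta^3Q^3\|_{L^1(\Omega_R)}\lesssim\eta^4 .
\end{equation}

To see that $U$ is smooth, note that $\mathcal K$ commutes with difference quotients in $Y$ and backward difference quotients in $X$, and that $|\mathcal KG|\le\frac T2\int_0^X\sup_{t,Y}|G|\,dX'$. Gronwall's inequality bounds all $(X,Y)$ derivatives of $U$ inductively. The identity $2U_t=\int_0^X(U_{YY}-\alpha U^3)\,dX'$ then gives the $t$ derivatives.

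Integrating that identity in $t$ and $Y$, we get for $X\ge1$
\[
\int U(T,X,Y)\,dY=-\frac\alpha2\int_{\Omega_X}U^3 .
\]
By \eqref{U3}, the right side has modulus $\gtrsim\eta^3$ for $X_0\le X\le R$, where $X_0$ does not depend on $\eta$. The Cauchy-Schwarz inequality gives $\int U(T,X,Y)^2dY\gtrsim\eta^6X^{-1/2}$ there. The lemma follows, because $\eta^6\log R=\eta$.
\end{proof}

Fix $\eta$, $R$ and $U$. Put $X=\la(t-x_1)$ and $Y=\la^{1/2}x_2$, and define
\[
u_0=\eta\la^{1/2}g(-\la x_1,\la^{1/2}x_2),\qquad n_0=\alpha u_0^2,\qquad \Phi_\la=(u_0,-\p_1u_0,n_0,-\p_1n_0).
\]
We have $\|u_0\|_{H^{1/4}}\lesssim\eta$ and $\|n_0\|_{H^{-3/4}}\lesssim\|n_0\|_{L^2_{x_2}L^1_{x_1}}\lesssim\eta^2\la^{-1/4}$. Hence $\|\Phi_\la\|_{\cH^{-3/4}}\lesssim\eta$ for $\la\ge1$.

\begin{lem}\label{approx}
Suppose that $\la$ is large and $T^*(\Phi_\la)>T$. Write the solution as $u=\la^{1/2}U^\la(t,X,Y)$. Then $\|U^\la(T)-U(T)\|_{L^2(X<R)}\le C_\eta\la^{-1/2}$.
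\end{lem}

\begin{proof}
Define a vector field $W$ by $\p_tW=\nabla(c^2n+u^2)$ and $W(0)=(-n_0,0)$, so that $\p_tn=\operatorname{div}W$. From now on we use the variables $(t,X,Y)$. Put $h=1/\la$ and
\[
\mathcal L=h\p_t^2+2\p_t\p_X-\p_Y^2,\qquad D=\p_X+h\p_t,\qquad \nabla_h=(-\p_X,h^{1/2}\p_Y).
\]
Consider the errors $\phi=U^\la-U$, $\nu=hn-\alpha U^2$ and $w=hW+(\alpha U^2,0)$. Since $c^2\alpha+1=\alpha$, they satisfy on $\Omega_R$
\begin{align*}
\mathcal L\phi&=-(h+\alpha U^2)\phi-U\nu-\nu\phi+O(h),\\
D\nu-\nabla_h\cdot w&=O(h),\\
Dw-c^2\nabla_h\nu&=\nabla_h(2U\phi+\phi^2)+O(h^{1/2}).
\end{align*}
The $O$ terms depend only on $U$ and $h$, and have the stated size in every Sobolev norm. The errors vanish for $X\le0$ and at $t=0$, and $\phi_t(0)=-U_t(0)$.

Set
\begin{align*}
e_0&=h(\phi_t+\phi_X)^2+(2-h)\phi_X^2+\phi_Y^2+\phi^2+h(c^2\nu^2+|w|^2),\\
e_1&=(2-h)\phi_t^2+\phi_Y^2+\phi^2+c^2\nu^2+|w|^2+2c^2\nu w_1 .
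\end{align*}
Because $c<1$, both are nonnegative, and $e_0+e_1\gtrsim|z|^2$ uniformly in $h\le1$, where $z=(\phi,\phi_t,\phi_X,\phi_Y,\nu,w)$. Up to a $Y$ derivative,
\[
\p_te_0+\p_Xe_1=2(\phi_t+\phi_X)(\mathcal L\phi+\phi)+2c^2\nu(D\nu-\nabla_h\cdot w)+2w\cdot(Dw-c^2\nabla_h\nu).
\]
Apply this identity to the $(X,Y)$ derivatives of order at most two. Multiply by $e^{-\gamma(t+X)}$ and integrate over $[0,t]\times(-\infty,R]\times\R$. The boundary term at $X=R$ has the favorable sign, and the initial term is $O(h)$. For $\gamma$ large, depending only on $U$, the terms of the equations that are linear in $z$ are absorbed by $\gamma(e_0+e_1)$. The space $H^2=H^2(\{X<R\})$ is an algebra, and each nonlinear term of the equations contains an undifferentiated factor $\phi$. Thus
\[
\mathcal N(t)=\sup_{t'\le t}\|\phi(t')\|_{H^2}^2+\int_0^t\|z\|_{H^2}^2\,dt'
\]
satisfies $\mathcal N\le C_\eta(h+\mathcal N^{3/2})$. As $\mathcal N$ is continuous and $\mathcal N(0)=0$, we get $\mathcal N(T)\le2C_\eta h$ for small $h$.
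\end{proof}

\begin{proof}[Proof of Theorem \ref{endpoint}]
Take $\eta$ small and then $\la$ large. If $T^*(\Phi_\la)\le T$, we are done. Otherwise Lemmas \ref{wake} and \ref{approx} give
\[
\int|T-x_1|^{-1/2}u(T,x)^2\,dx=\iint|X|^{-1/2}U^\la(T)^2\,dX\,dY\gtrsim\eta .
\]
Add $k\sim\eta^{-3/2}$ translates of this solution in the $x_2$ direction. If they are far apart, their supports are disjoint on $[0,T]$, so the sum $(\tilde u,\tilde n)$ is a classical solution. Their data become orthogonal in $\cH^{-3/4}$ as the distances tend to infinity. We can therefore arrange that $\|(\tilde u,\tilde n)[0]\|^2_{\cH^{-3/4}}\lesssim k\eta^2\sim\eta^{1/2}$. On the other hand, Hardy's inequality in $x_1$ gives
\[
\|\tilde u(T)\|_{H^{1/4}}^2\gtrsim\int|T-x_1|^{-1/2}\tilde u(T,x)^2\,dx\gtrsim k\eta\sim\eta^{-1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{cubic}}
Put $s=\sigma-1$, fix an auxiliary $c\in(0,1)$, and keep the exponents of Section 2. We claim that
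\begin{equation}\label{tri}
\|u_1u_2u_3\|_{H^{r,-\beta}(I)}\lesssim\prod_{j=1}^3\|u_j\|_{H^{r+1,b}(I)}.
\end{equation}
The Strichartz estimates (see \cite{LS}) and the transfer principle give $H^{1/4,b}\subset L^{12}_tL^3_x$ and $H^{3/4+a,1/2+a}\subset L^2(I;L^\infty)$ for every $a>0$. By the first embedding and Sobolev's inequality, the product lies in $L^4(I;L^{q'})$, where $1/q=3\kappa/2$. Interpolate the second embedding with $H^{0,0}=L^2_{t,x}$, giving the latter the weight $5\kappa$, and then use Sobolev's inequality at a cost of $2\kappa$ derivatives. For small $a$ this yields $H^{3/4-\kappa,1/2-2\kappa}\subset L^2(I;L^q)$. Now \eqref{tri} follows from duality and \eqref{bbeta}. Consequently Lemma \ref{pert} holds for the equation $\Box u+\alpha u^3=G$, with the same proof.

Next we prove the analogue of Theorem \ref{key}. Define $P$ and $N$ as in Section 3, with $\alpha=\pm1$. The value of $\alpha$ was used there only in the first estimate of Lemma \ref{residual}, which is not needed now. For $u=v+P+\phi$ the equation becomes
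\[
\Box\phi+3\alpha v^2\phi=-(\Box P+\alpha P^3+F)-3\alpha P^2(v+\phi)-3\alpha P(v+\phi)^2-\alpha(3v\phi^2+\phi^3).
\]
Up to negligible terms, $\alpha P^2=N$ and $\alpha P^3=NP$. The first two groups of terms were therefore estimated in Section 3.

For $\psi=v$ or $\psi=\phi$, split $Pv\psi$ according to $v=v_{>L}+v_{\le L}$. Apply \eqref{tri} to the first part. For the second, use $\|g\psi\|_{H^r}\lesssim\|g\|_{L^2}\|\psi\|_{H^{r+1}}$, which follows from the Sobolev and H\"older inequalities. With Lemma \ref{size} and \eqref{vm}, this gives
\[
\|Pv\psi\|_{H^{r,-\beta}}\lessapprox M^{-5/6}\|\psi\|_{H^{r+1,b}}.
\]
The remaining terms are bounded by \eqref{tri}. If $\|\phi\|=\|\phi\|_{H^{r+1,b}}\le1$, the $H^{r,-\beta}$ norm of the right side is thus
\[
\lessapprox M^{-1/2}+M^{-1/6}\|\phi\|+M^{1/6}\|\phi\|^2,
\]
with the corresponding bound for differences. We again have a contraction on the ball of radius $M^{-1/3}$, which proves the analogue of Theorem \ref{key}.

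The proof of Proposition \ref{local} now applies to every real $v\in C_c^\infty(I\times\R^2)$, with $F_0=\Box v+\alpha v^3$. These functions are dense in $C(I;H^\sigma)\cap C^1(I;H^{\sigma-1})$, and Theorem \ref{cubic} follows. \qed

\end{document}
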